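\documentclass{amsart}
\usepackage{amssymb}

\title[Hall-Littlewood Functions of Classical Affine Type]{Gelfand-Tsetlin Type Formulas for Hall-Littlewood Functions of Classical Affine Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\mult}{mult}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\Z{\mathbb{Z}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}

\begin{document}

\begin{abstract}
Lenart expressed the Hall-Littlewood polynomials of type $B$ and $C$ indexed by regular weights as sums over fillings of Young diagrams. We give formulas which hold for all dominant weights of positive level of the corresponding affine root systems. In type $C_n^{(1)}$ the sum runs over doubly infinite arrays of interlacing partitions, and each term is a monomial times a product of factors $1-t^m$. The number of terms of each weight equals the weight multiplicity, which is the least possible. This formula comes from a five-parameter branching rule, which also covers the types $B_n^{(1)}$, $D_n^{(1)}$, $A_{2n}^{(2)}$, $A_{2n-1}^{(2)}$ and $D_{n+1}^{(2)}$. In these types the terms contain rational boundary factors, and we prove that the branching coefficients cannot have the form they have in type $C_n^{(1)}$.
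\end{abstract}

\maketitle

\section{Introduction}

The Hall-Littlewood polynomials $P_\lambda$ of a finite root system are, up to normalization, the spherical functions on a $p$-adic group \cite{macsph}. They depend on a parameter $t$ and reduce to the irreducible characters at $t=0$. In type $A$, their monomial expansion is given by Macdonald's tableau formula \cite[III.5]{macbook}. It has one term for each Gelfand-Tsetlin pattern, and the coefficient of that term is a product of factors $1-t^m$. Setting $t=0$ shows that no formula with such coefficients is shorter.

In arbitrary finite type there is the alcove walk formula of Schwer \cite{schwer} and Ram \cite{ram}, which has many more terms. Lenart \cite{lenart} compressed it, in types $B$ and $C$ and for regular $\lambda$, to a sum over fillings with coefficients $t^a(1-t)^b$. Gaussent and Littelmann \cite{gl} found another compression, valid for all dominant weights, whose coefficients are products of local sums; see also Klostermann \cite{klo}. Wheeler and Zinn-Justin \cite{wz} gave a lattice path formula in type $BC$. Recent formulas for the more general Koornwinder polynomials are in \cite{cgr}.

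Viswanath \cite{vis} studied the Hall-Littlewood functions of symmetrizable Kac-Moody algebras. Up to normalization, they are again spherical functions \cite{bkp,bgr}, and as such they are sums over Hecke paths \cite{gr}. Feigin and Makhlin \cite{fm} proved the exact analog of Macdonald's tableau formula in type $A_{n-1}^{(1)}$, using a weighted version of Brion's theorem. We know of no formula of this kind in another affine type.

Here we prove one in type $C_n^{(1)}$, for every rank and every dominant weight of positive level (Theorem \ref{mainC}). Its top homogeneous component concerns the polynomials in the main theorem of \cite{lenart}. There it removes the regularity hypothesis and brings the number of terms down to the dimension of the representation. We deduce Theorem \ref{mainC} from a branching rule with unequal parameters (Theorem \ref{branch}). This rule gives a formula in each of the five remaining classical affine families, and a monomial formula for all weights in finite type $B$. In those five families our result is weaker than in type $C_n^{(1)}$: the terms are explicit products, but some factors are rational functions of the variables. Proposition \ref{obstruction} shows that the branching coefficients there are not sums of products of factors $1-t^m$. We do not decide whether these families have a minimal formula which does not proceed rank by rank.

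The local weights that we use are those of the $t$-boson model, whose relation to Hall-Littlewood polynomials is due to Tsilevich \cite{tsi}. This model was studied with one boundary in \cite{wz}, and with two in \cite{dez}. We view the sum over the affine Weyl group as a Jackson integral and insert into it a function of an auxiliary parameter. The result satisfies a difference equation, much as in the work of Reshetikhin, Stokman and Vlaar \cite{rsv} on boundary quantum Knizhnik-Zamolodchikov equations. The main point is to set the auxiliary parameter equal to the last variable. The solution then tends to a Hall-Littlewood function of rank $n$ in one direction, and to one of rank $n-1$ in the other. The proof of Theorem \ref{branch} uses no results from these papers.

\section{The pattern formula in type $C_n^{(1)}$}\label{secC}

Throughout, we put
\[c(y):=\frac{1-ty}{1-y}\,.\]
Consider a finite or affine root system with Weyl group $W$, and a dominant integral weight $\Lambda$, of positive level in the affine case. Its Hall-Littlewood function is
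\begin{equation}\label{defP}
P_\Lambda:=\frac{1}{W_\Lambda(t)}\sum_{w\in W}w\Big(e^\Lambda\prod_{\alpha>0}c(e^{-\alpha})^{\mult\alpha}\Big)\,,
\end{equation}
where $W_\Lambda(t)$ is the Poincar\'e polynomial of the stabilizer of $\Lambda$, and each term is expanded in the $e^{-\alpha}$ with $\alpha>0$; see \cite{vis,fm}. By the Weyl-Kac formula, $P_\Lambda$ becomes the character of the irreducible module $V(\Lambda)$ at $t=0$.

In type $C_n^{(1)}$ let $x_i:=e^{\varepsilon_i}$ and $q:=e^{-\delta}$. Modulo $\delta$, the dominant weights of level $k\ge1$ are $\Lambda=k\Lambda_0+\sum_i\lambda_i\varepsilon_i$, with integers $k\ge\lambda_1\ge\ldots\ge\lambda_n\ge0$. We write $P_\lambda(x_1,\ldots,x_n):=e^{-k\Lambda_0}P_\Lambda$.

In this section, a \emph{tuple} is a weakly decreasing sequence of integers in $[0,k]$. We write $|\nu|$ for the sum of the entries of $\nu$, and $m_j(\nu)$ for the number of entries equal to $j$. For two $r$-tuples, $\nu\succ\nu'$ means $\nu_1\ge\nu_1'\ge\nu_2\ge\ldots\ge\nu_r\ge\nu_r'$.

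\begin{definition}\label{defzig}
A \emph{zigzag} from an $r$-tuple $\lambda$ to an $(r-1)$-tuple $\mu$ is a sequence $Z=(\nu^s)_{s\in\Z}$ of $r$-tuples such that
\begin{enumerate}
\item $\nu^{s-1}\succ\nu^s\prec\nu^{s+1}$ for all even $s$;
\item $\nu^s=\lambda$ for $s\ll0$;
\item for $s\gg0$, we have $\nu^s=(\mu,0)$ if $s$ is even, and $\nu^s=(k,\mu)$ if $s$ is odd.
\end{enumerate}
A \emph{pattern} of shape $\lambda=\lambda^{(n)}$ is a sequence $(Z_n,\ldots,Z_1)$, where $Z_r$ is a zigzag from an $r$-tuple $\lambda^{(r)}$ to an $(r-1)$-tuple $\lambda^{(r-1)}$.
\end{definition}

Let $d_s:=\big||\nu^{s+1}|-|\nu^s|\big|$. This number is $0$ for $s\ll0$ and $k$ for $s\gg0$. The monomial of $Z$ in a variable $x$ is
\begin{equation}\label{defX}
X(Z;x):=\prod_{s<0}v_s^{d_s}\prod_{s\ge0}v_s^{d_s-k}\,,\qquad\mbox{where }v_s:=q^{-\lceil s/2\rceil}x\,.
\end{equation}
The coefficient of $Z$ records the increases of multiplicities. Let
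\[\psi(\nu,\nu'):=\prod_{\substack{0<j<k\\ m_j(\nu')>m_j(\nu)}}\big(1-t^{m_j(\nu')}\big)\,,\qquad
\theta_h(\nu,\nu'):=\begin{cases}1-t^{2m_h(\nu')}&\mbox{if }m_h(\nu')>m_h(\nu),\\1&\mbox{otherwise.}\end{cases}\]
Put $h_s:=0$ for even $s$ and $h_s:=k$ for odd $s$, and define the finite products
\[\psi(Z):=\prod_{s\in\Z}\psi(\nu^s,\nu^{s+1})\,,\qquad\theta(Z):=\prod_{s\in\Z}\theta_{h_s}(\nu^{s-1},\nu^{s+1})\,.\]
The following formula is derived from Theorem \ref{branch} in Section \ref{secbranch}.

\begin{theorem}\label{mainC}
For every dominant integral weight of type $C_n^{(1)}$ and level $k\ge1$, we have
\begin{equation}\label{formC}
P_\lambda(x_1,\ldots,x_n)=\sum_{(Z_n,\ldots,Z_1)}\;\prod_{r=1}^n\psi(Z_r)\,\theta(Z_r)\,X(Z_r;x_r)\,,
\end{equation}
where the sum is over the patterns of shape $\lambda$. Each monomial occurs for finitely many patterns.
\end{theorem}

\begin{corollary}\label{optimal}
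The number of patterns with a given monomial is the multiplicity of the corresponding weight of $V(\Lambda)$. Every expression of $P_\lambda$ as a sum of monomials with coefficients $t^a\prod_i(1-t^{m_i})$, where $a\ge0$ and $m_i\ge1$, has at least this many terms of that weight.
\end{corollary}

\begin{proof}
At $t=0$, each coefficient in \eqref{formC} equals $1$, and each $t^a\prod_i(1-t^{m_i})$ equals $0$ or $1$.
\end{proof}

\begin{example}
For $n=1$, replacing $\nu^s$ by $k-\nu^s$ for odd $s$ turns zigzags into the Feigin-Stoyanovsky sequences \cite{fs} used in \cite{fm}. Take also $k=1$ and $\lambda=(0)$. A zigzag is determined by the set of $s$ with $d_s=1$. This set has the form $\{i-1-2m-2\pi_i\::\:i\ge1\}$, for an arbitrary integer $m$ and an arbitrary partition $\pi$. The monomial is $q^{m^2+|\pi|}x^{2m}$, and each distinct nonzero part of $\pi$ gives a factor $1-t^2$. Hence
\[P_{(0)}(x)=\prod_{j\ge1}\frac{1-t^2q^j}{1-q^j}\,\sum_{m\in\Z}q^{m^2}x^{2m}\,,\]
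in agreement with \cite{vis}.
\end{example}

For comparison with \cite{lenart}, we record the part of \eqref{formC} which is free of $q$. Upon iteration, it is a sum over the usual symplectic patterns \cite{pro}. The proof is also in Section \ref{secbranch}.

\begin{corollary}\label{finiteC}
Let $\lambda$ be any dominant weight of type $C_r$, and let $k>\lambda_1$. Then
\begin{equation}\label{formfin}
P^{C_r}_\lambda=\sum_{\lambda\succ\nu\prec(k,\mu)}\psi(\lambda,\nu)\,\psi(\nu,\mu)\,\theta_0(\lambda,\mu)\,x_r^{|\lambda|-2|\nu|+|\mu|}\,P^{C_{r-1}}_\mu\,.
\end{equation}
\end{corollary}

\begin{example}
For $\lambda=(2,1)$ in type $C_2$ we get $16$ terms. The formula in \cite{lenart} has $27$, and the alcove walk formula has $70$. The monomial $x_1$ comes from $\mu=(1)$, with $\nu=(2,0)$ or $\nu=(1,1)$. Its coefficient is $(1-t)+(1-t^2)=(1-t)(2+t)$, as found in \cite{lenart}.
\end{example}

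\section{Background on affine Hall-Littlewood functions}\label{secback}

We now write \eqref{defP} in coordinates, in a way which covers six families of root systems at once.

\subsection{Formal series}
Put $q=p^2$. We consider monomials in $p,x_1,\ldots,x_n$ with exponents in $\frac12\Z$, graded by
\[\deg p:=n+1\,,\qquad\deg x_i:=i-n-1\,.\]
We work with series having finitely many terms of degree below any given bound. Their coefficients lie in a field containing $\mathbb{Q}(t^{1/2})$. The \emph{order} of a series is the least degree of a term, and a sequence tends to $0$ if its order tends to $+\infty$. A rational function of a monomial $y$ is expanded in $y$ if $\deg y>0$, and in $y^{-1}$ if $\deg y<0$.

\subsection{Unequal parameters}
Fix $k\in\frac12\Z_{>0}$, and let $L$ be either $\Z$ or $\Z+\frac12$. The points $h_0=0$ and $h_1=k$ are called \emph{walls}. To the wall $h_s$ we attach a sign $\eta_s$ and nonzero scalars $a_s,b_s$ with $a_sb_st^i\ne1$ for all $i\ge0$; these subscripts are read modulo $2$. Each wall is required to be of one of the following kinds:
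\begin{enumerate}
\item[(I)] $h_s\in L$ and $\eta_s=1$;
\item[(II)] $h_s\notin L$, $b_s=-1$, and $\eta_s=1$ or $a_s=1$;
\item[(III)] $h_s\in L$, $\eta_s=-1$, and $(a_s,b_s)=(1,-1)$.
\end{enumerate}
The last two kinds are needed only for spin weights and in type $D$. A \emph{site} is a point of $L\cap[0,k]$ which is not a wall of kind (III). A \emph{shape} is a weakly decreasing sequence of sites.

A function with $\pm$ in its argument stands for the product over all choices of signs. Let
\[\rho_s(y):=\frac{(1-a_sy)(1-b_sy)}{1-ty^2}\,,\qquad c_s(y):=\frac{(1-a_sy)(1-b_sy)}{1-y^2}=\rho_s(y)\,c(y^2)\,,\]
\begin{align*}
\Delta(z)&:=c_0(1/z)\prod_{m\ge1}c(q^m)\,c_m(p^mz^{\pm1})\,,\\
\Delta(z,w)&:=c(w^{\pm1}/z)\prod_{m\ge1}c(q^mz^{\pm1}w^{\pm1})\,.
\end{align*}
On the set $\cO_i$ of all monomials $q^mx_i$ and $q^mx_i^{-1}$ with $m\in\Z$, define $\gamma$ by $\gamma(q^mx_i):=(\eta_0\eta_1)^mq^{km^2}x_i^{2km}$ and the first of the following rules; the second one follows:
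\begin{equation}\label{gamma}
\gamma(1/z)=\eta_0\,\gamma(z)\,,\qquad\gamma(1/(qz))=\eta_1\,(pz)^{2k}\gamma(z)\,.
\end{equation}
For $r\le n$ and a function $f$ of $z=(z_1,\ldots,z_r)$, put
\begin{equation}\label{bracket}
\langle f\rangle:=\sum_zf(z)\prod_{i}\gamma(z_i)\Delta(z_i)\prod_{i<j}\Delta(z_i,z_j)\,.
\end{equation}
Here $z$ consists of one element from each of $\cO_1,\ldots,\cO_r$, in any order. All arguments of $c$ and $c_s$ in this sum have nonzero degree, so all these factors have order $0$. Moreover, $\deg(\gamma(z_i)z_i^j)$ grows quadratically along each of the sets $\cO_1,\ldots,\cO_r$. Hence the sum converges if $f(z)$ is $z_1^{j_1}\ldots z_r^{j_r}$ times a series of nonnegative order.

Let $(a;t)_m:=\prod_{i=0}^{m-1}(1-at^i)$ and $[m]!:=(t;t)_m/(1-t)^m$. For a shape $\lambda$ with $r$ entries, define
\begin{equation}\label{defPgen}
P_\lambda(x_1,\ldots,x_r):=\frac{\langle z_1^{\lambda_1}\ldots z_r^{\lambda_r}\rangle}{\kappa_\lambda}\,,\qquad
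\kappa_\lambda:=(a_0b_0;t)_{m_0(\lambda)}(a_1b_1;t)_{m_k(\lambda)}\prod_j[m_j(\lambda)]!\,.
\end{equation}
In particular, $P_\emptyset=1$.

\subsection{The classical affine types}\label{dictionary}
We say that a wall has type $C$, $B$, or $D$ if $(a_s,b_s)$ is $(t^{1/2},-t^{1/2})$, $(t,-1)$, or $(1,-1)$. Then $c_s(y)$ is $c(y^2)$, $c(y)$, or $1$, respectively. The lists of affine roots and their multiplicities \cite[Chapters 6--8]{kac} give
\[\prod_{\alpha>0}c(e^{-\alpha})^{\mult\alpha}=\mathsf{m}\,\prod_i\Delta(x_i)\prod_{i<j}\Delta(x_i,x_j)\,,\]
with the data below. Every $e^{-\alpha}$ with $\alpha>0$ has positive degree, so our expansion conventions agree with those in \eqref{defP}.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\mbox{type}&\mbox{walls }0,k&e^{-\delta}&\mathsf{m}\\\hline
C_n^{(1)}&C,C&q&1\\
B_n^{(1)}&B,D&q&1\\
D_n^{(1)}&D,D&q&1\\
A_{2n}^{(2)}&B,C&q&1\\
A_{2n-1}^{(2)}&D,C&q&\prod_{m\ge1}c(q^{2m-1})^{-1}\\
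D_{n+1}^{(2)}&B,B&p&\prod_{m\ge1}c(p^{2m-1})
\end{array}\]

The permutations of the $x_i$ and the two wall reflections $x_n\mapsto1/x_n$ and $x_1\mapsto1/(qx_1)$ generate a group which acts simply transitively on the tuples $z$ in \eqref{bracket}, for $r=n$. This group is $W\rtimes\Omega$, where $\Omega$ is generated by the reflections in the walls of type $D$; these are diagram automorphisms. Choose a weight $\omega$ such that the second wall reflection multiplies $e^\omega$ by $qx_1^2$, and the other generators fix it. Up to $\Omega$ and multiples of $\delta$, every dominant integral weight of positive level is $\Lambda=k\omega+\sum_i\lambda_i\varepsilon_i$, for some $k$ and $L$ as above. Here $k\ge\lambda_1\ge\ldots\ge\lambda_n\ge0$, and the $\lambda_i$ and the walls of type $C$ lie in $L$.

Allow $\eta_s=-1$ exactly when the wall $h_s$ has type $D$ and is not an entry of $\lambda$. The allowed signs are the characters $\eta$ of $\Omega$ which are trivial on the stabilizer $\Omega_\Lambda$. The Poincar\'e polynomials of the finite classical Weyl groups give $\kappa_\lambda=|\Omega_\Lambda|\,W_\Lambda(t)$. Comparing \eqref{defP} and \eqref{defPgen} term by term, by means of \eqref{gamma}, we obtain
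\begin{equation}\label{compare}
\mathsf{m}\,e^{k\omega}P_\lambda(x_1,\ldots,x_n)=\sum_{\pi\in\Omega/\Omega_\Lambda}\eta(\pi)\,P_{\pi\Lambda}\,.
\end{equation}
In type $C_n^{(1)}$, the function \eqref{defPgen} is therefore the one in Section \ref{secC}.

\section{The branching rule with unequal parameters}\label{secbranch}

Given shapes $\lambda$ and $\mu$, we define zigzags from $\lambda$ to $\mu$ as in Definition \ref{defzig}, with two changes. The entries of $\nu^s$ now lie in $(L\cap[0,k])\cup\{0,k\}$. If $h_s$ is not a site, it is not allowed as an entry of $\nu^{s-1}$ or $\nu^{s+1}$. The definitions of $X(Z;x)$ and $\psi(Z)$ are unchanged.

It helps to view the entries as positions of $r$ indistinguishable particles. A \emph{carrier}, which holds at most one particle, is at the wall $h_s$ at time $s$. During \emph{trip} $s$ it moves from $h_s$ to $h_{s+1}$. It stops at the walls and at all sites. At a site it may put down its load, or pick up a particle if it is empty. Let $\nu^s$ list the positions of all particles at time $s$, including the load. The relation $\nu\succ\nu'$ says that $\#\{i:\nu_i>h\}-\#\{i:\nu_i'>h\}\in\{0,1\}$ for all $h$; between stops, this number is the load at $h$. So zigzags are the same as histories in which the carrier is empty in the distant past and loaded in the distant future, the resting particles then forming $\lambda$ and $\mu$, respectively. The number $d_s$ is the distance covered with a load during trip $s$. The product $\psi(Z)$ has a factor $1-t^M$ each time the load is put down at an interior site, which then holds $M$ particles.

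Consider the stop at time $s$. Let $M:=m_{h_s}(\nu^s)$, and let
\[\ell:=M-m_{h_s}(\nu^{s-1})\,,\qquad\ell':=M-m_{h_s}(\nu^{s+1})\]
be the loads on arrival and on departure. Put $u_s:=p^{-s}x$. The \emph{wall factor} $K_s=K_s^{\ell\ell'}$ is given by the following table, in which $u=u_s$, $\rho=\rho_s(u_s)$, and $a,b,\eta$ carry the subscript $s$.
\[\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c}
\mbox{kind}&K^{00}&K^{01}&K^{10}&K^{11}\\\hline
\mbox{(I)}&1-t^M+t^M\rho&1&(1-t^M)(1-abt^{M-1})&1-abt^{M-1}-t^M\rho\\
\mbox{(II)}&\rho&&&\rho\,(\eta a-tu)/(1-\eta au)\\
\mbox{(III)}&\rho&&&-t\rho
\end{array}\]
The empty entries do not occur. The weight of a zigzag is
\begin{equation}\label{defwt}
\wt(Z;x):=X(Z;x)\,\psi(Z)\prod_{s<0}K_s\prod_{s\ge0}(\eta_sK_s)\,.
\end{equation}

\begin{lemma}\label{conv}
Let $x$ be one of the $x_i$.

{\rm(1)} All wall factors have nonnegative order. The series $K_s^{00}-1$ for $s<0$, and $\eta_sK_s^{11}-1$ for $s\ge0$, have order at least $|\deg u_s|$.

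{\rm(2)} Any subproduct of \eqref{defX} has degree at least $k\deg x$. For fixed $\lambda,\mu$, only finitely many zigzags have $\deg X(Z;x)$ below a given bound.
\end{lemma}

\begin{proof}
(1) The wall factors are rational functions of $u$ which are regular at $0$ and $\infty$. Since $\rho_s(0)=1$ and $\rho_s(\infty)=-ab/t$, we have $K^{00}=1$ at $u=0$, and $K^{11}=\eta$ at $u=\infty$. Finally, $\deg u_s$ is positive for $s<0$ and negative for $s\ge0$.

(2) Interlacing gives $0\le d_s\le k$. If $d_s=k$, the two tuples are $(k,\tau)$ and $(\tau,0)$ for some $\tau$. The degree of $v_s$ is positive for $s\le-2$ and negative for $s\ge-1$, and its absolute value tends to infinity with $|s|$. So all factors in \eqref{defX} have nonnegative degree, except possibly $v_{-1}^{d_{-1}}=x^{d_{-1}}$. A bound on the degree forces $d_s=0$ for $s<-S$ and $d_s=k$ for $s\ge S$, with $S$ depending only on the bound. This determines $\nu^s$ for $|s|\ge S$.
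\end{proof}

Thus the product \eqref{defwt} and the sum below converge.

\begin{theorem}\label{branch}
Let $1\le r\le n$. For every shape $\lambda$ with $r$ entries, we have
\[P_\lambda(x_1,\ldots,x_r)=\sum_\mu B_{\lambda\mu}(x_r)\,P_\mu(x_1,\ldots,x_{r-1})\,,\qquad B_{\lambda\mu}(x):=\sum_Z\wt(Z;x)\,.\]
Here $\mu$ runs over the shapes with $r-1$ entries, and $Z$ over the zigzags from $\lambda$ to $\mu$.
\end{theorem}

The proof occupies Sections \ref{seclocal} and \ref{seclimit}.

\begin{proof}[Proof of Theorem {\rm\ref{mainC}}]
Both walls have kind (I) and type $C$, so $\rho=1$ and $ab=-t$. The table gives $K^{00}=K^{01}=K^{11}=1$ and $K^{10}=1-t^{2M}$. Hence $\prod_sK_s=\theta(Z)$. Now apply Theorem \ref{branch} for $r=n,\ldots,1$. The finiteness follows from Lemma \ref{conv} (2).
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{finiteC}}]
We take the terms free of $p$ in Theorem \ref{branch}, at first for arbitrary walls. No negative powers of $p$ occur. For $z=q^mx_i$ or its inverse, and $0\le j<k$, the exponent of $q$ in $\gamma(z)z^j$ is at least $km^2-j|m|$, which is positive unless $m=0$. So, when $\lambda_1<k$, the part of $P_\lambda$ free of $p$ is a sum over signed permutations. If the wall $0$ has type $C$ or $B$, it is the polynomial \eqref{defP} of type $C_r$ or $B_r$.

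The monomial $X(Z;x)$ is free of $p$ exactly when $d_s=0$ for $s\le-2$ and $d_s=k$ for $s\ge1$. Then $\nu^{-1}=\lambda$ and $\nu^1=(k,\mu)$, while $\nu:=\nu^0$ is subject only to interlacing; in particular $\mu_1\le\nu_1<k$. In this case $X(Z;x)=x^{|\lambda|-2|\nu|+|\mu|}$, and the factors $K_s$ for $s<0$ and $\eta_sK_s$ for $s>0$ become $1$ at $p=0$. In type $C$, we have $K_0=\theta_0(\lambda,\mu)$.
\end{proof}

\section{The pattern formula in the other classical types}

Averaging \eqref{compare} over the allowed signs isolates $P_\Lambda$. Theorem \ref{branch} then gives the following formula.

\begin{theorem}
Let $\Lambda=k\omega+\sum_i\lambda_i\varepsilon_i$ be a weight as in Section {\rm\ref{dictionary}}, in any of the six types. Then $P_\Lambda$ is the average, over the at most four allowed choices of signs, of
\[\mathsf{m}\,e^{k\omega}\sum_{(Z_n,\ldots,Z_1)}\;\prod_{r=1}^n\wt(Z_r;x_r)\,,\]
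where the sum is over the patterns of shape $\lambda$.
\end{theorem}

For walls of type $B$ and $D$, the individual weights have denominators $1-tu_s^2$, and their expansions may involve negative powers of $t$. These disappear only after summation.

\begin{example}\label{extw}
In type $A_{2n-1}^{(2)}$, take $k=1$, and let $\lambda$ and $\mu$ be zero, with $n$ and $n-1$ entries. One zigzag has a monomial free of $q$, and its weight is $1$ modulo $q^2$. Three zigzags have a monomial linear in $q$. For these, $(|\nu^{-1}|,|\nu^0|,|\nu^1|)$ is $(1,0,1)$, $(1,1,1)$, and $(0,0,0)$. With $\rho=(1-x^2)/(1-tx^2)$, the coefficient of $q$ in $B_{\lambda\mu}(x)$ is
\[x^2(1+t^{n-1}-t^n\rho)+(1-t^2)(1-t^{n-1}+t^{n-1}\rho)+x^{-2}(1-t^n+t^n\rho)\,.\]
The multiplier of $\rho$ is $t^{n-1}(1-tx^2)(1+tx^{-2})$, so the sum equals
\[x^2+x^{-2}+1-t^2-t^n+t^{n+1}\,.\]
\end{example}

In finite type $B$ the denominator can be removed in general. This gives a counterpart of the type $B$ formula in \cite{lenart} for all dominant weights. Let $\lambda,\mu$ have entries in $L_{\ge0}$, let $k>\lambda_1$, and let $\lambda\succ\nu\prec(k,\mu)$, where $\nu$ has $r$ entries in $\frac12\Z_{\ge0}$. Call $\nu$ \emph{ordinary} if all its entries lie in $L\cup\{0\}$, and then put $N(\nu):=0$. Call it \emph{shifted} if exactly one entry $\nu_i$ does not, and $\lambda_l=\nu_l=\mu_{l-1}$ for all $l>i$; then put $N(\nu):=r-i$. In the definition of $\psi$ we let $j$ run over $\frac12\Z$.

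\begin{proposition}\label{finiteB}
Formula \eqref{formfin} holds for every dominant weight of type $B_r$, with $B$ in place of $C$, if we sum over all ordinary and shifted $\nu$ and insert the factor $t^{N(\nu)}$.
\end{proposition}

\begin{proof}
Fix $\lambda,\mu$ and put $x=x_r$. By the proof of Corollary \ref{finiteC}, only trips $-1$ and $0$ matter, and a distance $d$ covered with a load contributes $x^d$. We have $a_0b_0=-t$ and $\rho_0(x)=1+(1-t)x/(1-tx^2)$. Let $J$ be the least site with $m_J(\lambda)\ne m_J(\mu)$. If $J=0$, then $K_0=\theta_0(\lambda,\mu)$ and there is no shifted $\nu$. So assume $J>0$.

For $j\in L$ with $-\frac12\le j<J$, the carrier is empty on both trips just to the left of $j+1$, or loaded on both. Let $F_j$ and $E_j$ be the total weights of the parts of the histories in $[j+1,k]$, in these two cases. At a site $0<j<J$ with $m=m_j(\lambda)$ we have
\[F_{j-1}=F_j+(1-t^{m+1})x^2E_j\,,\qquad E_{j-1}=(1-t^m)F_j+x^2E_j\,.\]
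At the site $J$ a single particle is picked up or put down, with the same weight on either trip, so $F_{J-1}=E_{J-1}$. Thus $D_j:=(F_j-E_j)/(1-tx^2)$ satisfies $D_{j-1}=t^m(D_j+E_j)$ and $D_{J-1}=0$. By the table of wall factors, the total weight is
\[\begin{cases}F_0+x^2E_0+(1-t)x\,t^{m_0(\lambda)}(D_0+E_0)&\mbox{if }L=\Z,\\ F_{-1/2}+xE_{-1/2}+(1-t)x\,D_{-1/2}&\mbox{if }L=\Z+\frac12.\end{cases}\]
The first two terms account for the ordinary $\nu$. The third one equals
\[\sum_{j\in L,\;0\le j<J}t^{\#\{l\,:\,\lambda_l\le j\}}\,(1-t)\,x\,E_j\,.\]
Here the term indexed by $j$ is the sum over the shifted $\nu$ with $\nu_i=j+\frac12$.
\end{proof}

We now show that the branching coefficients behave differently outside type $C_n^{(1)}$. Call a polynomial in $t$ \emph{good} if it is a possibly empty sum of products of cyclotomic polynomials, each normalized to have constant term $1$. Sums of products of factors $1-t^m$ are good.

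\begin{proposition}\label{obstruction}
Let $n\ge5$. Expand the functions $P_\Lambda$ of one of the six types in those of the same family and rank $n-1$, with coefficients which are series in $p$ and $x_n$. The coefficients of these series are all good if and only if the type is $C_n^{(1)}$.
\end{proposition}

\begin{proof}
The expansion exists by \eqref{compare} and Theorem \ref{branch}. It is unique, because each $P_\Lambda$ has the single term $e^\Lambda$ in its least degree. The case $C_n^{(1)}$ was treated in Section \ref{secbranch}. The value of a good polynomial at $t=0$ is the number of its summands. If this value is $0$, the polynomial vanishes; if it is $1$, the polynomial is palindromic up to sign.

In the three types with a wall of type $B$, take $\lambda=(1,0,\ldots,0)$, $\mu=0$, and $k=2$. By Proposition \ref{finiteB}, the constant term of $B_{\lambda\mu}$ is $t^{n-1}(1-t)$, for any allowed signs. This is not good. In type $A_{2n-1}^{(2)}$, Example \ref{extw} gives the coefficient $1-t^2-t^n+t^{n+1}$, which is not good.

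In type $D_n^{(1)}$ we use Viswanath's theorem \cite{vis} that
\[P_{\Lambda_0}=\ch V(\Lambda_0)\prod_{d}\prod_{m\ge1}(1-t^dq^m)\,,\]
where $d$ runs through the list $2,4,\ldots,2n-2,n$. The part of $e^{-\Lambda_0}\ch V(\Lambda_0)$ free of the $x_i$ is $\prod_{m\ge1}(1-q^m)^{-n}$ \cite[Chapter 12]{kac}, and the other functions of level one have no such part. Dividing the series for rank $n$ by the one for rank $n-1$, we find that $q\,x_n^0$ has the coefficient $1+t^{n-1}-t^n-t^{2n-2}$. This is not good either.
\end{proof}

\section{Proof of Theorem \ref{branch}: the local identities}\label{seclocal}

Fix $r$ and put $x:=x_r$. We attach a series to each state of the particle system, and show that the weights of Section \ref{secbranch} relate the series of consecutive states.

Let $\sigma(y):=(1-y)/(1-ty)=1/c(y)$, and define
\[Y_s(z):=\begin{cases}v_sz&\mbox{if $s$ is even},\\ v_s/z&\mbox{if $s$ is odd},\end{cases}\qquad G_s(z):=\prod_{s'<s}\sigma(Y_{s'}(z))\,.\]
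For $z\in\cO_i$, the monomial $Y=Y_s(z)$ is either $1$ or of nonzero degree. Hence $\sigma(Y)$, $G_s(z)$, and $Y^g/(1-tY)$ for $g\in\{0,\frac12,1\}$ are defined and have nonnegative order.

A \emph{state} consists of a moment just before or just after a stop, the load $\ell\in\{0,1\}$, and the shape $\tau$ formed by the $r-\ell$ resting particles. The moments just before and just after time $s$ belong to trips $s-1$ and $s$, respectively. Particles resting at the current stop count as \emph{ahead} of the carrier before the stop, and as \emph{behind} it afterwards. With this convention, number all the particles $1,\ldots,r$ from right to left. In a state belonging to trip $s$, let particle $i$ have position $j$, and put
\begin{equation}\label{test}
f_i(z):=z^j\,G_s(z)\cdot\begin{cases}1&\mbox{if it is ahead of the carrier},\\ \sigma(Y_s(z))&\mbox{if it is behind the carrier},\\[1mm] \dfrac{(1-t)\,Y_s(z)^g}{1-tY_s(z)}&\mbox{if it is the load}.\end{cases}
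\end{equation}
Here $g=0$ before a stop in $L$, $g=1$ after a stop in $L$, and $g=\frac12$ before and after a stop at a wall of kind (II). The \emph{value} of the state is
\[\Xi:=\langle f_1(z_1)\ldots f_r(z_r)\rangle/\kappa_\tau\,.\]

\begin{proposition}\label{local}
The value of a state is the sum of the values of its possible successors, multiplied by the following factors:
\begin{enumerate}
\item for the passage to the next stop during trip $s$, at distance $d$, the factor $v_s^{d\ell}$;
\item for a stop at an interior site, the factor $1-t^M$ if the load is put down and the site then holds $M$ particles, and $1$ otherwise;
\item for the stop at time $s$, the factor $K_s/\rho_s(u_s)$.
\end{enumerate}
\end{proposition}

We need two lemmas. Let $\mathcal{B}\subseteq\{1,\ldots,r\}$ be a block of $M$ consecutive indices; below, $i$ and $j$ run over $\mathcal{B}$. For a function $f$ of the $z_i$, put
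\[\Sym f:=\sum_{w\in\mathfrak{S}_{\mathcal{B}}}w\Big(f\prod_{i<j}c(z_j/z_i)\Big)\,.\]
Recall that $\Sym1=[M]!$ \cite[III (1.4)]{macbook}. At the wall $h_s$ we use the variables $\zeta_i:=z_i$ if $s$ is even, and $\zeta_i:=1/(pz_i)$ if $s$ is odd. Put
\[\cH(f):=\sum_{A\subseteq\mathcal{B}}\eta_s^{|A|}\,\iota_A\Big(f\prod_ic_s(1/\zeta_i)\prod_{i<j}c(1/(\zeta_i\zeta_j))\Big)\,,\]
where $\iota_A$ inverts the $\zeta_i$ with $i\in A$.

\begin{lemma}\label{symm}
Let $F$ be a function of $z_1,\ldots,z_r$ such that $\langle fF\rangle$ converges. Then $\langle fF\rangle=0$ in each of the following cases.

{\rm(1)} $F$ is symmetric in the $z_i$, and $\Sym f=0$.

{\rm(2)} Either $s$ is even and $r\in\mathcal{B}$, or $s$ is odd and $1\in\mathcal{B}$; the function $F\prod_iz_i^{-h_s}$ is invariant under permutations and inversions of the $\zeta_i$; and $\cH(\Sym f)=0$.
\end{lemma}

\begin{proof}
Group the terms of \eqref{bracket} into orbits of the finite group in question. The quotient $\Delta(z,w)/c(w/z)$ is symmetric, so in case (1) each orbit sum is a multiple of $\Sym f$.

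For (2), let first $s$ be even. The function $\Delta(z,w)$ is invariant under $w\mapsto1/w$. The functions $\Delta(z)/c_0(1/z)$ and $\Delta(z,w)/c(w^{\pm1}/z)$ are invariant under all permutations and inversions of their arguments. By \eqref{gamma}, inverting $\zeta_i$ multiplies $\gamma(z_i)z_i^{h_s}$ by $\eta_s$; this holds for odd $s$ too. So each orbit sum is a multiple of $\cH(\Sym f)$. The case of odd $s$ follows in the same way, because $\Delta(z,w)=\Delta(1/(pw),1/(pz))$, while substituting $1/(pz)$ for $z$ in $\Delta(z)$ only exchanges $c_0$ and $c_1$.
\end{proof}

Next, we have the classical identity
\begin{equation}\label{pf}
\prod_ic(y_i)=1+\sum_i\frac{(1-t)y_i}{1-y_i}\prod_{j\ne i}c(y_j/y_i)\,.
\end{equation}
To check it, replace each $y_i$ by $uy_i$ and expand the left-hand side in partial fractions with respect to $u$.

\begin{lemma}\label{wall}
Let $\eta_s=1$, and write $a,b,\rho$ for $a_s,b_s,\rho_s(u)$, where $u$ is a variable. Put $C_+:=\prod_ic(u\zeta_i)$ and $C_-:=\prod_ic(u/\zeta_i)$. Then $\cH(1)=(ab;t)_M$, and for $M\ge1$ we have
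\begin{equation}\label{wallid}
\cH(C_+-1)=(ab;t)_{M-1}\big(\rho\,(C_+C_--t^M)-(1-t^M)\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $M$, the case $M=0$ being clear. Apply \eqref{pf} with $y_i=u\zeta_i$. In the $i$th term of $\cH(C_+-1)$, the factors which link $\zeta_i$ to the other variables form $\prod_{j\ne i}c(\zeta_j^{\pm1}/\zeta_i)$. This is invariant under inversions of those variables. By induction, summing over these inversions gives $(ab;t)_{M-1}$. Therefore
\[\frac{\cH(C_+-1)}{(ab;t)_{M-1}}=\sum_i\;\sum_{y\in\{\zeta_i,\,1/\zeta_i\}}\frac{(1-t)uy}{1-uy}\,c_s(1/y)\prod_{j\ne i}c(\zeta_j^{\pm1}/y)\,.\]
Compare this with $\rho\,(C_+C_--t^M)-(1-t^M)$, as a function of $u$. The latter is regular where $tu^2=1$, since there $c(u\zeta)c(u/\zeta)=t$. The two functions have the same simple poles $u=1/y$, with the same residues, because $\rho_s(1/y)c(1/y^2)=c_s(1/y)$. Both vanish at $u=0$ and are bounded at infinity. This proves \eqref{wallid}. At $u=\infty$ it becomes
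\[(t^M-1)\,\cH(1)=(ab;t)_{M-1}(t^M-1)(1-abt^{M-1})\,,\]
which completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{local}}]
(1) Only the function attached to the load can change. Its position $j$ moves by $d$ in the direction of the trip, and $g$ decreases by $d$. By the definition of $Y_s$, this divides $z^jY_s(z)^g$ by $v_s^d$.

(2) Let $\mathcal{B}$ be the block of the $M$ particles at the stop, including the load. We may assume $M\ge1$. Let $h$ be the position of the stop, and put $y_i:=Y_s(z_i)$ and $\Sigma:=\prod_i\sigma(y_i)$. Remove the symmetric factor $\prod_iz_i^hG_s(z_i)$ from $\prod_if_i(z_i)$, apply $\Sym$, and divide by the factor $[M-\ell]!$ of $\kappa_\tau$. Call the result $I_\ell$ before the stop and $O_\ell$ after it. The load is the first or the last particle of the block, and for both directions of travel we get
\begin{equation}\label{four}
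\begin{aligned}
I_0&=1\,,&I_1&=\sum_i\frac{1-t}{1-ty_i}\prod_{j\ne i}c(y_i/y_j)=1-t^M\Sigma\,,\\
O_0&=\Sigma\,,\qquad&O_1&=\sum_i\frac{(1-t)y_i}{1-ty_i}\prod_{j\ne i}\sigma(y_j)\,c(y_j/y_i)=1-\Sigma\,.
\end{aligned}
\end{equation}
The evaluation of $I_1$ is \eqref{pf} with $1/(ty_i)$ in place of $y_i$, and that of $O_1$ is \eqref{pf} multiplied by $\Sigma$. Hence $I_0=O_0+O_1$ and $I_1=(1-t^M)O_0+O_1$. Lemma \ref{symm} (1) gives the claim. Here and below, the resulting identities of rational functions may be evaluated at the tuples in \eqref{bracket}, since the denominators of \eqref{test}, of $\Sym$, of $\cH$, and of the wall factors remain invertible.

(3) Write $u=u_s$ and $\rho=\rho_s(u)$. For both parities of $s$, we have $Y_{s-1}=u/\zeta$ and $Y_s=u\zeta$, and
\[G_{s-1}=\prod_{m\ge1}\sigma(q^mu\zeta^{\pm1})\]
is invariant under inversion of $\zeta$. A particle away from the wall is behind the carrier before the stop, and ahead of it afterwards. Its function does not change, as $G_s=G_{s-1}\sigma(Y_{s-1})$. This settles the case $M=0$, in which $K_s=\rho$. Otherwise, let $\mathcal{B}$ be the block of the $M$ particles at the wall, and remove the factor $\prod_iz_i^{h_s}G_{s-1}(z_i)$. By Lemma \ref{symm} (2), it suffices to check the claim after applying $\cH\circ\Sym$.

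\emph{Kind} (I). Put $\Pi:=(C_+C_-)^{-1}$, which is invariant under inversions, and $\beta:=1-abt^{M-1}$. Use \eqref{four} for trips $s-1$ and $s$, and include the factor $(ab;t)_{M-\ell}$ of $\kappa_\tau$. By Lemma \ref{wall}, the four states now give
\begin{align*}
I_0&=\frac{\cH(1)}{(ab;t)_M}=1\,,\qquad O_0=\frac{\cH(\Pi)}{(ab;t)_M}=\Pi\,,\\
O_1&=\frac{\cH\big(\Pi\,(C_+-1)\big)}{(ab;t)_{M-1}}=\rho-(1-t^M+t^M\rho)\,\Pi\,,\\
I_1&=\frac{\cH(1-t^M\Pi\,C_+)}{(ab;t)_{M-1}}=\beta I_0-t^M(O_1+\beta O_0)\,.
\end{align*}
It follows that
\begin{align*}
\rho I_0&=(1-t^M+t^M\rho)\,O_0+O_1\,,\\
\rho I_1&=(1-t^M)\beta\,O_0+(\beta-t^M\rho)\,O_1\,.
\end{align*}
These coefficients are the wall factors.

\emph{Kind} (II). The block consists of the load. Up to a common invariant factor, its functions before and after the stop are $\zeta^{-1/2}-tu\zeta^{1/2}$ and $\zeta^{1/2}-u\zeta^{-1/2}$. We have $\cH(\zeta^{-1/2})=\eta a\,\cH(\zeta^{1/2})$. Indeed, if $\eta=1$, both sides equal $a(\zeta^{1/2}+\zeta^{-1/2})$; if $\eta=-1$, then $a=1$ and $c_s=1$. So the ratio of the two images is $(\eta a-tu)/(1-\eta au)$, as required.

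\emph{Kind} (III). The two functions are now $1-tu\zeta$ and $u\zeta-u^2$, up to a common invariant factor. Since $\cH(1)=0$, the ratio is $-t$.
\end{proof}

\section{Proof of Theorem \ref{branch}: passing to the limit}\label{seclimit}

For even $S$, let $\Xi_S(\ell,\tau)$ be the value of the state just after time $S$ with load $\ell$ and resting particles $\tau$. Put
\[R_S:=\prod_{s\le S}\rho_s(u_s)\,,\qquad\xi:=1/u_S=q^{S/2}/x\,.\]
The series $R_S$ and its inverse have order $0$. For $S\ge0$, the definition of $\gamma$ gives
\begin{equation}\label{gammaxi}
\gamma(\xi)=\prod_{0\le s\le S}\eta_s\prod_{0\le s<S}v_s^{-k}\,.
\end{equation}

\begin{proposition}\label{limits}
As $S\to+\infty$ through even integers, we have $R_{-S}\to1$ and
\begin{gather*}
\Xi_{-S}(0,\lambda)\to P_\lambda(x_1,\ldots,x_r)\,,\\
\frac{\Xi_S(0,\tau)}{\gamma(\xi)R_S}\to0\,,\qquad\frac{\Xi_S(1,\mu)}{\gamma(\xi)R_S}\to P_\mu(x_1,\ldots,x_{r-1})\,.
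\end{gather*}
\end{proposition}

\begin{proof}
The term indexed by $z$ in the value of a state is $\prod_i\gamma(z_i)z_i^{j_i}$ times a series of nonnegative order, where $j_i\in[0,k]$ are the positions of the particles. This bound is uniform in $S$, so the limit of $\Xi_{-S}$ may be taken term by term. For fixed $z$, the series $G_{-S}(z_i)$ and $\sigma(Y_{-S}(z_i))$ tend to $1$, as does $R_{-S}$. This proves the first two assertions.

Now consider a term of $\Xi_S/(\gamma(\xi)R_S)$. Exactly one $z_i$ lies in $\cO_r$, which consists of the $u_s$ and $1/u_s$ with $s$ even. Call it $y$, and let $j$ be the position of its particle. For even $s$, we have $Y_{s-1}(u_s)=Y_s(1/u_s)=1$, and $\sigma(1)=0$. So $G_S(y)=0$, unless $y=\xi$, or $y\in\{u_s,1/u_s\}$ for some even $s\ge S+2$.

In the latter case, \eqref{gammaxi} shows that $\gamma(y)/\gamma(\xi)$ equals $\prod_{S\le s'<s}v_{s'}^{-k}$ up to sign. Each factor has positive degree, $v_S^{-1}=\xi$, and $\deg y^j\ge k\deg u_s=k\deg v_{s-1}$. Hence $\gamma(y)y^j/\gamma(\xi)$ has degree at least $k\deg\xi$. If $y=\xi$ and $j>0$, it has degree $j\deg\xi\ge\frac12\deg\xi$. The order contributed by the other particles is bounded below independently of $z$ and $S$, and $\deg\xi\to+\infty$. So the sum of all these terms tends to $0$.

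There remain the terms with $y=\xi$ and $j=0$. A particle resting at $0$ is behind the carrier, so its function contains the factor $\sigma(Y_S(\xi))=0$. Thus $\xi$ must belong to the load. This proves the third assertion. It also shows that, for the last one, we need only the terms in which the variable of the load is $\xi$. The function of the load is then $G_S(\xi)$.

We compare such a term with the term of $P_\mu(x_1,\ldots,x_{r-1})$ indexed by the other $r-1$ variables. By definition,
\[G_S(z)=\prod_{m\ge0}\sigma\big(q^m/(\xi z)\big)\prod_{m\ge1}\sigma(q^mz/\xi)\,.\]
A resting particle at a positive position precedes the load in the numbering. If $z$ is its variable, it contributes the extra factor
\[G_S(z)\,\Delta(z,\xi)=c(\xi/z)\prod_{m\ge1}c(q^m\xi z^{\pm1})\,.\]
A particle resting at $0$ follows the load, and contributes
\[G_S(z)\,\sigma(z/\xi)\,\Delta(\xi,z)=\prod_{m\ge1}c(q^m\xi z^{\pm1})\,.\]
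Finally, $c_m(p^m/\xi)\,\sigma(q^m/\xi^2)=\rho_{S-m}(u_{S-m})$ for $m\ge0$. So the load and the normalization together contribute
\[\frac{G_S(\xi)\,\Delta(\xi)}{R_S}=\prod_{m\ge1}c_m(p^m\xi)\,.\]
These three expressions have order $0$, and they tend to $1$ for fixed $z$. We may again pass to the limit term by term, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{branch}}]
Let $S>0$ be even. Consider the finitely many histories $H$ which start just after time $-S$ in the state $(0,\lambda)$, and end just after time $S$ in some state $(\ell,\tau)$. Let $\psi(H)$ be the product of their factors at interior sites, and put
\[\wt_S(H):=\gamma(\xi)\,\psi(H)\prod_{-S\le s<S}v_s^{d_s}\prod_{-S<s\le S}K_s\,.\]
Repeated use of Proposition \ref{local} gives
\begin{equation}\label{finiteS}
\frac{\Xi_{-S}(0,\lambda)}{R_{-S}}=\sum_H\wt_S(H)\,\frac{\Xi_S(\ell,\tau)}{\gamma(\xi)R_S}\,.
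\end{equation}
By \eqref{gammaxi} and the proof of Lemma \ref{conv}, every $\wt_S(H)$ has order at least $k\deg x$.

A history ending in $(1,\mu)$ extends to a zigzag $Z$ from $\lambda$ to $\mu$, by keeping the carrier empty before the start and loaded after the end. The sets of zigzags obtained in this way increase with $S$, and exhaust all zigzags from $\lambda$ to $\mu$. By \eqref{gammaxi}, we have
\[\wt(Z;x)=\wt_S(H)\prod_{s\le-S}K_s^{00}\prod_{s>S}(\eta_sK_s^{11})\,.\]
By Lemma \ref{conv} (1), the last two products tend to $1$ uniformly in $H$. Together with Lemma \ref{conv} (2), this shows that the sum of $\wt_S(H)$ over the histories ending in $(1,\mu)$ tends to $B_{\lambda\mu}(x)$. There are finitely many pairs $(\ell,\tau)$. Letting $S\to\infty$ in \eqref{finiteS} and applying Proposition \ref{limits} proves the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bgr}
N.~Bardy-Panse, S.~Gaussent, and G.~Rousseau.
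\newblock Macdonald's formula for Kac-Moody groups over local fields.
\newblock {\tt arXiv:1709.05212}.

\bibitem{bkp}
A.~Braverman, D.~Kazhdan, and M.~Patnaik.
\newblock Iwahori-Hecke algebras for $p$-adic loop groups.
\newblock {\tt arXiv:1403.0602}.

\bibitem{cgr}
L.~Colmenarejo, L.~Gagnon, and A.~Ram.
\newblock Formulas for Koornwinder polynomials.
\newblock {\tt arXiv:2608.02810}.

\bibitem{dez}
J.~F. van Diejen, E.~Emsiz, and I.~N. Zurri\'an.
\newblock Completeness of the Bethe Ansatz for an open $q$-boson system with integrable boundary interactions.
\newblock {\tt arXiv:1611.05922}.

\bibitem{fm}
B.~Feigin and I.~Makhlin.
\newblock A combinatorial formula for affine Hall-Littlewood functions via a weighted Brion theorem.
\newblock {\tt arXiv:1505.04269}.

\bibitem{fs}
B.~Feigin and A.~Stoyanovsky.
\newblock Functional models for representations of current algebras and semi-infinite Schubert cells.
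\newblock {\em Funct. Anal. Appl.}, 28:55--72, 1994.

\bibitem{gl}
S.~Gaussent and P.~Littelmann.
\newblock One-skeleton galleries, the path model and a generalization of Macdonald's formula for Hall-Littlewood polynomials.
\newblock {\tt arXiv:1004.0066}.

\bibitem{gr}
S.~Gaussent and G.~Rousseau.
\newblock Spherical Hecke algebras for Kac-Moody groups over local fields.
\newblock {\tt arXiv:1201.6050}.

\bibitem{kac}
V.~Kac.
\newblock {\em Infinite Dimensional Lie Algebras}.
\newblock Cambridge University Press, third edition, 1990.

\bibitem{klo}
I.~Klostermann.
\newblock Generalization of the Macdonald formula for Hall-Littlewood polynomials.
\newblock {\tt arXiv:1102.0571}.

\bibitem{lenart}
C.~Lenart.
\newblock Haglund-Haiman-Loehr type formulas for Hall-Littlewood polynomials of type $B$ and $C$.
\newblock {\tt arXiv:0904.2407}.

\bibitem{macsph}
I.~G. Macdonald.
\newblock {\em Spherical Functions on a Group of $p$-adic Type}.
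\newblock Ramanujan Institute, Madras, 1971.

\bibitem{macbook}
I.~G. Macdonald.
\newblock {\em Symmetric Functions and Hall Polynomials}.
\newblock Oxford University Press, second edition, 1995.

\bibitem{pro}
R.~Proctor.
\newblock Young tableaux, Gelfand patterns, and branching rules for classical groups.
\newblock {\em J. Algebra}, 164:299--360, 1994.

\bibitem{ram}
A.~Ram.
\newblock Alcove walks, Hecke algebras, spherical functions, crystals and column strict tableaux.
\newblock {\em Pure Appl. Math. Q.}, 2:963--1013, 2006.

\bibitem{rsv}
N.~Reshetikhin, J.~Stokman, and B.~Vlaar.
\newblock Boundary quantum Knizhnik-Zamolodchikov equations and Bethe vectors.
\newblock {\tt arXiv:1305.1113}.

\bibitem{schwer}
C.~Schwer.
\newblock Galleries, Hall-Littlewood polynomials, and structure constants of the spherical Hecke algebra.
\newblock {\em Int. Math. Res. Not.}, Art. ID 75395, 2006.

\bibitem{tsi}
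N.~Tsilevich.
\newblock Quantum inverse scattering method for the $q$-boson model and symmetric functions.
\newblock {\em Funct. Anal. Appl.}, 40:207--217, 2006.

\bibitem{vis}
S.~Viswanath.
\newblock Kostka-Foulkes polynomials for symmetrizable Kac-Moody algebras.
\newblock {\tt arXiv:math/0610246}.

\bibitem{wz}
M.~Wheeler and P.~Zinn-Justin.
\newblock Refined Cauchy/Littlewood identities and six-vertex model partition functions: III. Deformed bosons.
\newblock {\tt arXiv:1508.02236}.

\end{thebibliography}

\end{document}
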